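\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\setlist[itemize]{itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Condorcet-loser dominance in electorates of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doi and Nakamura (2026) showed that for any non-Borda scoring rule and any other scoring rule, there is a profile at which the first selects a Condorcet loser and the second does not.
We determine how many voters this takes, up to an absolute constant factor, for every pair of rules and every number $m\ge3$ of alternatives.
In particular, if the first rule is at distance at least $\varepsilon$ from both the second rule and the Borda rule, then every electorate of size at least $2000m/\varepsilon$ admits such a profile, and the order $m/\varepsilon$ is optimal.
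We also characterize the sets of scoring rules that can select a Condorcet loser together, and we determine the dominance relation among all anonymous, neutral, and consistent rules.
\end{abstract}

\section{Introduction}

A scoring rule may elect a Condorcet loser, that is, an alternative to which every other alternative is preferred by a majority.
Whether it does so can depend delicately on the scores.
Consider the $37$ voters in Table \ref{tab:ex}, and give $1$, $s_2$, and $0$ points to the three ranks.
Alternative A loses to each of B and C by $18$ votes to $19$.
The total scores of A, B, and C are $13+10s_2$, $14+5s_2$, and $10+22s_2$.
Hence A is selected exactly when $1/5\le s_2\le1/4$.
The plurality rule ($s_2=0$) and the Borda rule ($s_2=1/2$) both reject the Condorcet loser, while a narrow band of rules between them selects it.

\begin{table}[h]
\centering
\caption{A profile at which the Condorcet loser wins only for $1/5\le s_2\le 1/4$}
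\label{tab:ex}
\begin{tabular}{|c|c|c|c|c|}\hline
13 voters & 5 voters & 9 voters & 5 voters & 5 voters\\ \hline
A & B & B & C & C\\ \hline
C & A & C & A & B\\ \hline
B & C & A & B & A\\ \hline
\end{tabular}
\end{table}

One rule \textit{Condorcet-loser-dominates (CL-dominates)} another if the second selects a Condorcet loser whenever the first does, but not conversely.
This relation is due to \citet{DO}, who compared the plurality rule with the other scoring rules for three alternatives.
The closest work to ours is \citet{DN}.
They proved that, for any number $m\ge3$ of alternatives, a non-Borda scoring rule CL-dominates no scoring rule.

Their theorem lets the electorate grow with the pair of rules being compared, and their induction on $m$ uses at least $m!$ voters in its main cases.
A body that chooses a voting rule, however, usually knows its own size.
The size matters: we will see that in electorates of a given size, non-Borda rules can dominate one another.
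This paper asks how large the electorate must be for such dominance to disappear.

Our main theorem answers this question for every pair of rules.
We define an explicit number $\nu(s,s')$ from the score vectors $s$ and $s'$.
With fewer than $\nu(s,s')$ voters, $s'$ selects a Condorcet loser whenever $s$ does.
With any number of voters beyond a constant multiple of $\nu(s,s')$, this fails.
The constant depends neither on the rules nor on $m$.
If $s$ is at distance at least $\varepsilon$ from both $s'$ and the Borda vector, the worst-case threshold has order exactly $m/\varepsilon$.

We strengthen the theorem of Doi and Nakamura in two further directions.
First, we describe exactly which sets of scoring rules can be the set that selects the Condorcet loser at a profile.
For instance, every non-Borda rule with rational scores is, at some profile, the \textit{only} scoring rule that does so.
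Second, we determine CL dominance among all anonymous, neutral, and consistent rules.

The main technical task is to control the scores and the majority margins of all alternatives with a number of voters that may be much smaller than $m$.
Blocks of voters that treat the alternatives symmetrically are then too large to be used.
We instead place two alternatives by hand and distribute the others by a matching argument, which adapts the rounding method of \citet{ST}.

Two lines of research are related to this paper.
The first concerns the electorates in which a single rule selects a Condorcet loser.
\citet{FG} identified the Borda rule as the only scoring rule that never does so.
\citet{OS} showed that this uniqueness fails for each fixed population, although each non-Borda rule selects a Condorcet loser in all sufficiently large populations.
Our theorem also determines, up to a constant factor, how large is sufficient.
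\citet{BMS} computed smallest instances of voting paradoxes for a list of common rules.

The second studies the outcomes that several scoring rules can produce at one profile.
\citet{Saari84} and \citet{DEMO} showed that linearly independent score vectors can produce unrelated outcomes, and \citet{ACP} derived this from doubly stochastic matrices.
\citet{Zwicker} and \citet{Saari99} separated the cyclic part of the majority margins from the part that scores detect.
Lemma \ref{lem:realize}, on which our two further results rest, combines these known ideas.

Section \ref{sec:model} sets up the model, Section \ref{sec:result} states the results and explains the argument, and Section \ref{sec:conc} concludes.
The proofs are in the Appendix.

\section{Model}
\label{sec:model}

Fix a set $X$ of $m\ge3$ alternatives.
A \textbf{\textit{profile}} $P$ assigns a \textbf{\textit{ballot}}, that is, a linear order on $X$, to each member of a finite nonempty set of voters.
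At a given profile, $n_{xy}$ is the number of voters who prefer $x$ to $y$, and $p_x\in\mathbb{Z}^m$ is the vector whose entry $p_x(k)$ is the number of voters who give $x$ rank $k$.
We call $x$ a \textbf{\textit{Condorcet loser}} if $n_{xy}<n_{yx}$ for all $y\ne x$.

A \textbf{\textit{rule}} $f$ assigns a nonempty set $f(P)\subseteq X$ to each profile.
The set of \textbf{\textit{score vectors}} is
\[
\mathcal S=\{s\in\mathbb{R}^m: 1=s(1)\ge\cdots\ge s(m)=0\}.
\]
The \textbf{\textit{scoring rule}} $f^s$ selects the alternatives $x$ that maximize $s\cdot p_x$.
The \textbf{\textit{Borda vector}} $b$ is given by $b(k)=(m-k)/(m-1)$.
At an $n$-voter profile, the average Borda score is $n/2$, and
\begin{equation}\label{eq:borda}
(m-1)\,b\cdot p_x=\sum_{y\ne x}n_{xy}.
\end{equation}
So a Condorcet loser $x$ has $b\cdot p_x\le(n-1)/2$ and is not selected by $f^b$.

Let $L(f)$ be the set of profiles $P$ at which $f(P)$ contains a Condorcet loser, and let $L_n(f)$ be the set of $n$-voter profiles in $L(f)$.
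We write $L(s)$ and $L_n(s)$ when $f=f^s$.
A rule $f$ \textbf{\textit{CL-dominates}} $f'$ if $L(f)\subsetneq L(f')$, and it does so \textbf{\textit{with $n$ voters}} if $L_n(f)\subsetneq L_n(f')$.

We write $\|\cdot\|$ for the maximum norm and $e_k$ for the $k$-th unit vector.
Let $\mathcal U$ be the set of vectors in $\mathbb Z^m$ whose entries sum to zero.
Every difference $p_x-p_y$ belongs to $\mathcal U$.
For $u\in\mathcal U$, put $u^+(k)=\max\{u(k),0\}$ and $|u|=\sum_k u^+(k)$.
Then $u$ is a sum of $|u|$ vectors $e_k-e_l$ with $u(k)>0>u(l)$.

\section{Main results}
\label{sec:result}

Our starting point is the following result, which rules out CL dominance between non-Borda scoring rules when the electorate is unrestricted.

\begin{theorem}[Doi and Nakamura, 2026]\label{thm:DN}
Let $s,s'\in\mathcal S$ with $s\ne b$ and $s\ne s'$.
There is a profile $P$ with a Condorcet loser $x$ such that $f^s(P)=\{x\}$ and $x\notin f^{s'}(P)$.
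\end{theorem}

Our proofs do not use this theorem.
To count voters, we first measure how $s\ne b$ departs from the Borda vector.
Let $\hat s$ be the smallest concave function on $[1,m]$ with $\hat s(k)\ge s(k)$ for every rank $k$.
It is piecewise linear, and it agrees with $s$ at the endpoints of its maximal linear pieces.
Let $[i,j]$ be the piece with $i\le (m+1)/2<j$, and write the line containing this piece as $k\mapsto\alpha+\beta b(k)$.
Then
\begin{equation}\label{eq:dec}
s(k)=\alpha+\beta b(k)-d(k),\qquad\text{where }\ \beta\ge0,\quad d\ge0,\quad d(i)=d(j)=0.
\end{equation}
We call $d(k)$ the \textbf{\textit{deficit}} of rank $k$.
A positive integer $n$ \textbf{\textit{supports}} $u\in\mathcal U$ if
\begin{equation}\label{eq:support}
n\ge|u|\qquad\text{and}\qquad
\frac nm\sum_{k=1}^m\min\{d(k),\ d\cdot u^++\beta n\}\ \ge\ d\cdot u^++\frac\beta2 .
\end{equation}
Since $d\neq0$, each $u$ is supported by all large $n$.
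We call $u$ \textbf{\textit{tight}} if either $s\cdot u=0$, or $0<s\cdot u\le s(k)-s(l)$ for some $k,l$ with $u(k)>0>u(l)$.

The next proposition shows that \eqref{eq:support} is necessary and, up to a constant factor, sufficient.

\begin{proposition}\label{prop:key}
Let $s\in\mathcal S$ with $s\ne b$.
\begin{itemize}
\item[(1)] If $f^s$ selects a Condorcet loser $x$ at an $n$-voter profile, then $n$ supports $p_x-p_y$ for every $y\in X$.
\item[(2)] If $n_0$ supports a tight vector $u$, then for every $n\ge10^9n_0$ there is an $n$-voter profile at which $f^s$ selects a Condorcet loser $x$ and $p_x-p_y=u$ for some $y\ne x$.
\end{itemize}
\end{proposition}

Define
\begin{align*}
\nu(s,s')&=\min\{n: n\text{ supports some }u\in\mathcal U\text{ with }s\cdot u\ge0>s'\cdot u\},\\
\nu(s)&=\min\{n:n\text{ supports the zero vector}\}.
\end{align*}
Proposition \ref{prop:key} leads to our main theorem.

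\begin{theorem}\label{thm:main}
Let $m\ge3$, and let $s,s'\in\mathcal S$ with $s\ne b$ and $s\ne s'$. Then
\[
L_n(s)\subseteq L_n(s')\ \text{ for all }n<\nu(s,s'),\qquad
L_n(s)\not\subseteq L_n(s')\ \text{ for all }n\ge10^9\,\nu(s,s').
\]
Likewise, $L_n(s)$ is empty for all $n<\nu(s)$ and nonempty for all $n\ge10^9\,\nu(s)$.
\end{theorem}

Two examples show what these numbers measure.
First, let $m=3$ and $\delta=|s(2)-1/2|$.
Then $(\beta,d)=(1,\delta e_2)$ if $s(2)<1/2$, and $(\beta,d)=(2s(2),2\delta e_1)$ otherwise.
If $k$ is the rank with positive deficit, the second inequality in \eqref{eq:support} reads $n\ge3u^+(k)+3\beta/(2d(k))$.
The vectors with $s\cdot u\ge0>s'\cdot u$ correspond to the fractions $-u(1)/u(2)$ between $s(2)$ (included) and $s'(2)$ (excluded), and they have $|u|=|u(2)|$.
So $\nu(s,s')$ has the order of $1/\delta$ plus the least denominator of such a fraction.
For the rule $s(2)=0.499$ discussed by Doi and Nakamura, $\nu(s)=1500$, while the profile in their Appendix A.1.3 can be taken to have $1503$ voters.

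Second, let $m\ge4$ and $s=(1-\eta)b+\eta(1,\dots,1,0)$ with $0<\eta<1$.
Then $\beta=1-\eta$ and $d=\eta e_m$, so
\[
\nu(s)=\left\lceil\max\left\{\frac{(1-\eta)m}{2\eta},\ \sqrt{\frac m2}\right\}\right\rceil .
\]
As $\eta$ goes from $1/2$ toward $1$, the required electorate falls from order $m$ to order $\sqrt m$.

In the worst case over pairs of rules, the proof gives a smaller constant and a unique winner.

\begin{corollary}\label{cor:worst}
Let $m\ge3$ and $\varepsilon>0$.
\begin{itemize}
\item[(1)] If $s,s'\in\mathcal S$ satisfy $\|s-b\|\ge\varepsilon$ and $\|s-s'\|\ge\varepsilon$, then for every $n\ge2000m/\varepsilon$ the conclusion of Theorem \ref{thm:DN} holds at some profile with exactly $n$ voters.
\item[(2)] If $\varepsilon\le1/4$, then $s=(1,\dots,1,\varepsilon,0)$ and $s'=(1,\dots,1,0,0)$ satisfy the hypothesis of (1), and $L_n(s)\subseteq L_n(s')$ for every $n\le 3m/(8\varepsilon)$.
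If in addition $n\ge2000m$, then $\emptyset\ne L_n(s)\subsetneq L_n(s')$.
\end{itemize}
\end{corollary}

Thus the order $m/\varepsilon$ is optimal.
Moreover, in every large electorate, some scoring rule that does select a Condorcet loser CL-dominates another.

We next compare a rule with all of its rivals at once.
For a profile $P$, let $W(P)=\{s\in\mathcal S:P\in L(s)\}$.
In Table \ref{tab:ex}, this set is the interval $[1/5,1/4]$.

\begin{theorem}\label{thm:sets}
A set $W\subseteq\mathcal S$ equals $W(P)$ for some profile $P$ if and only if $b\notin W$ and $W$ is the set of solutions in $\mathcal S$ of at most $m-1$ weak linear inequalities with rational coefficients.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $s\in\mathcal S$ with $s\ne b$.
\begin{itemize}
\item[(1)] If $0<\varepsilon\le\|s-b\|$, there is a profile $P$ with at most $16m^9/\varepsilon$ voters and a Condorcet loser $x$ such that $f^s(P)=\{x\}$, and $x\notin f^{s'}(P)$ for every $s'\in\mathcal S$ with $\|s-s'\|\ge\varepsilon$.
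\item[(2)] There is a profile with $W(P)=\{s\}$ if and only if all entries of $s$ are rational.
\end{itemize}
\end{corollary}

Finally, we enlarge the class of rules.
A rule is \textbf{\textit{anonymous}} if it ignores the names of voters, and \textbf{\textit{neutral}} if it commutes with permutations of $X$.
It is \textbf{\textit{consistent}} if it selects $f(P)\cap f(P')$ at the union of two profiles $P,P'$ with disjoint electorates whenever this intersection is nonempty.
We say that $f$ \textbf{\textit{refines}} $f'$ if $f(P)\subseteq f'(P)$ for all $P$.

\begin{theorem}\label{thm:young}
Let $f$ and $f'$ be anonymous, neutral, and consistent.
Then $L(f)\subseteq L(f')$ if and only if $f$ refines the Borda rule or $f$ refines $f'$.
\end{theorem}

Within this class, one can improve on a rule only by breaking its ties or by replacing it with a version of the Borda rule.

We now explain the ideas behind Proposition \ref{prop:key}.

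\paragraph{The lower bound.}
A Condorcet loser $x$ is at least half a Borda point below the average, which costs it $\beta/2$.
If $p_x-p_y=u$, then $x$ also bears a total deficit of at least $d\cdot u^+$.
For $x$ to win, the deficits of the other alternatives must offset both losses.
A deficit larger than $d\cdot u^++\beta n$ is partly wasted, because that amount already eliminates the alternative that bears it.
This is the reason for the minimum in \eqref{eq:support}.

\paragraph{The case of dispersed deficits.}
We create the difference $p_x-p_y=u$ on a few ballots.
On the others, $x$ and $y$ trade places within pairs of ranks.
Most of these pairs contain $i$ or $j$, so $x$ bears only about four fifths of the average deficit or less, while its Borda score stays just below the average.
The remaining alternatives are then distributed so evenly that each beats $x$ by majority and none catches up with its score.

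\paragraph{The case of concentrated deficits.}
If a few ranks carry most of the deficit and $n$ is small relative to $m$, most alternatives never occupy those ranks.
We then give those ranks to a small group of alternatives, which puts the group out of contention.
The same group takes the top ranks on half of the ballots.
It thereby absorbs enough Borda points to push every alternative outside the group, other than $y$, below $x$.

\section{Conclusion}
\label{sec:conc}

We have located the electorate size at which CL dominance between two scoring rules breaks down, up to a factor that is independent of the rules and of the number of alternatives.
We have also described which scoring rules can fail together, and extended the comparison to all anonymous, neutral, and consistent rules.
Two quantitative questions remain.
The constant $10^9$ was chosen to make the estimates easy to check, and we have not determined the best one.
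The bound in Corollary \ref{cor:all}(1) has the optimal order in $\varepsilon$, by Corollary \ref{cor:worst}(2), but we do not know whether $O(m/\varepsilon)$ voters suffice to exclude all distant rivals at a single profile.

\section*{Appendix: Proofs}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

We use the theorem of \citet{Konig} that the edges of an $r$-regular bipartite multigraph can be partitioned into $r$ perfect matchings.

\subsection{Proof of Proposition \ref{prop:key}(1)}

Let $u=p_x-p_y$, $D=d\cdot u^+$, and $h=D+\beta n$.
Since $u^+\le p_x$, we have $|u|\le n$ and $D\le d\cdot p_x$.
For each $a\in X$, the inequality $s\cdot p_x\ge s\cdot p_a$ and \eqref{eq:dec} give
\[
d\cdot p_a\ge D+\beta(b\cdot p_a-b\cdot p_x).
\]
The right-hand side is at most $h$.
Since the entries of $p_a$ are nonnegative integers,
\[
\sum_k p_a(k)\min\{d(k),h\}\ge\min\{d\cdot p_a,h\}\ge D+\beta(b\cdot p_a-b\cdot p_x).
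\]
Averaging over $a\in X$ and using $b\cdot p_x\le(n-1)/2$, we obtain
\[
\frac nm\sum_k\min\{d(k),h\}\ge D+\beta\left(\frac n2-b\cdot p_x\right)\ge D+\frac\beta2 .
\]
Hence $n$ supports $u$. \qed

\subsection{Proof of Proposition \ref{prop:key}(2)}

Fix $s\ne b$, a vector $u\in\mathcal U$, and distinct alternatives $x,y$.
Put $Z=X\setminus\{x,y\}$, $D=d\cdot u^+$, and $q=\max\{|u|,1\}$.
Given $H\ge0$, call rank $k$ \textit{heavy} if $d(k)>H$ and \textit{light} otherwise.
Let $t$ be the number of heavy ranks, and let
\[
\gamma=\frac1m\sum_k\min\{d(k),H\}.
\]
We call $H$ \textit{admissible} if $H\ge D+\beta$ and $t\le m/200$.
For admissible $H$, at least three ranks are light, $t/(m-1)\le1/199$, and the mean deficit of the light ranks is at most $\gamma$.
The ranks $i$ and $j$ are light, and so is every rank $k$ with $u(k)>0$.

\subsubsection{Three building blocks}

A \textit{partial ballot} specifies only the ranks of $x$ and $y$.
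The first lemma creates the difference $u$.

\begin{lemma}\label{lem:core}
Let $H$ be admissible and $n$ be an integer.
There are $c\le10q$ partial ballots, with $c\equiv n\pmod 2$, on which $x$ has only light ranks and
\[
p_x-p_y=u,\qquad n_{yx}-n_{xy}\in\{1,2\},\qquad d\cdot p_x\le H+c\gamma .
\]
\end{lemma}

\begin{proof}
Write $u$ as a sum of $|u|$ vectors $e_k-e_l$ with $u(k)>0>u(l)$.
For each of them, take a ballot with $x$ at rank $k$ and $y$ at rank $l$.
So far $d\cdot p_x=D\le H$ and $|n_{yx}-n_{xy}|\le|u|$.

Let $k_1<k_2<k_3$ be three ranks with the smallest deficits.
They are light, and their mean deficit is at most $\gamma$.
The three ballots that place $(x,y)$ at $(k_2,k_1)$, $(k_3,k_2)$, and $(k_1,k_3)$ preserve $p_x-p_y$ and raise $n_{yx}-n_{xy}$ by one.
With $x$ and $y$ exchanged, they lower it by one.
At most $|u|+2$ such triples bring this margin to the element of $\{1,2\}$ that has the parity of $n$.
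Then $c\le4|u|+6\le10q$, and $c$ has the parity of the margin.
\end{proof}

A \textit{lottery} is a probability distribution on pairs $\{k,l\}$ of distinct light ranks.
Its \textit{$b$-mean} is the expectation of $(b(k)+b(l))/2$, and its \textit{$d$-mean} is defined in the same way.

\begin{lemma}\label{lem:twins}
Suppose that a lottery has $b$-mean $\tau$ and $d$-mean $\sigma$, and let $n'>0$ be even.
There are $n'$ partial ballots, each placing $x$ and $y$ on a pair in the support of the lottery, on which
\[
p_x=p_y,\qquad n_{xy}=n_{yx},\qquad n'\tau-2\le b\cdot p_x\le n'\tau,\qquad d\cdot p_x\le n'\sigma+2H .
\]
\end{lemma}

\begin{proof}
The lotteries that use only these pairs and have $b$-mean $\tau$ form a polytope defined by nonnegativity and two equations.
The $d$-mean is minimized at a vertex, and a vertex uses at most two pairs.
Multiply their probabilities by $n'/2$.
Round up for a pair with the smaller value of $b(k)+b(l)$, and round down for the other.
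For each unit assigned to $\{k,l\}$, take two ballots, placing $(x,y)$ at $(k,l)$ and at $(l,k)$.
The rounding moves less than one unit, and every light pair has $b(k)+b(l)\in[0,2]$ and $d(k)+d(l)\in[0,2H]$.
The bounds follow.
\end{proof}

The third lemma fills in other alternatives.
A \textit{cell} is a rank on a particular ballot.

\begin{lemma}\label{lem:fill}
Suppose that $x$ has been placed on each of $n$ ballots and that $r\ge1$ vacant cells are marked on each ballot.
Let $V$ be a set of $r$ unplaced alternatives, and let $g\in\mathbb R^m$ satisfy $\max_k g(k)-\min_k g(k)\le R$.
The members of $V$ can be placed in the marked cells, each once per ballot, so that for all $z,z'\in V$,
\[
|n_{xz}-n_{xz'}|\le1\qquad\text{and}\qquad|g\cdot p_z-g\cdot p_{z'}|\le3R .
\]
In particular, if $\sum_{z\in V}n_{xz}\le r(n/2-1)$, then every member of $V$ beats $x$ by majority.
\end{lemma}

\begin{proof}
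List the marked cells that lie above $x$ in nonincreasing order of $g$, followed by those below $x$ in nonincreasing order of $g$.
Cut the list into $n$ consecutive blocks of $r$ cells.
Regard each cell as an edge joining its ballot to its block.
This bipartite multigraph is $r$-regular, so it splits into $r$ perfect matchings.
Give one matching to each member of $V$.
Each member then has one cell on every ballot and one cell in every block.

At most one block contains cells on both sides of $x$, which proves the first inequality.
The difference $|g\cdot p_z-g\cdot p_{z'}|$ is at most the sum, over the blocks, of the range of $g$ in the block.
This sum is at most the total variation of $g$ along the list, which is at most $3R$.
Finally, integers that differ pairwise by at most one are all strictly less than their mean plus one.
This gives $n_{xz}<n/2$ in the last statement.
\end{proof}

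\subsubsection{The case with $n\gamma\ge100H$}

\begin{lemma}\label{lem:first}
Let $u$ be tight and $H$ be admissible.
If $n\ge2000q$ and $n\gamma\ge100H$, there is an $n$-voter profile at which $x$ is a Condorcet loser, $p_x-p_y=u$, and $s\cdot p_z\le s\cdot p_x-H$ for all $z\in Z$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a lottery.}
We show that each $\tau$ with $|\tau-1/2|\le1/300$ is the $b$-mean of a lottery with $d$-mean at most $0.8\gamma$.
Let $m'=m-t\ge3$.

Define $\pi_0$ as follows.
Draw one rank from $\{i,j\}$ so that its expected $b$-value is $1/2$, which is possible since $b(i)\ge1/2>b(j)$.
Draw the second rank uniformly from the other light ranks.
If it were drawn from all $m-1$ other ranks, its expected $b$-value would be $(m/2-1/2)/(m-1)=1/2$.
Omitting the heavy ranks changes this by at most $t/(m-1)$.
Hence the $b$-mean of $\pi_0$ is within $1/398$ of $1/2$.
Since $d(i)=d(j)=0$, its $d$-mean is at most $m'\gamma/(2(m'-1))\le3\gamma/4$.

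Let $\pi_+$ be uniform on the pairs among the top $\lceil m'/2\rceil$ light ranks.
The mean of $k-1$ over these ranks is at most $(m-1)/4+t$.
So $\pi_+$ has $b$-mean at least $3/4-1/199$, and its $d$-mean is at most $2\gamma$.
In the same way, the bottom $\lceil m'/2\rceil$ light ranks give a lottery $\pi_-$ with $b$-mean at most $1/4+1/199$ and $d$-mean at most $2\gamma$.

The $b$-mean of $\pi_0$ is within $0.006$ of $\tau$.
Those of $\pi_+$ and $\pi_-$ lie on opposite sides of it, at distance more than $0.24$.
Mixing $\pi_0$ with one of them, with weight at most $1/40$ on the latter, gives $b$-mean $\tau$ and $d$-mean at most $(3/4+2/40)\gamma=0.8\gamma$.

\medskip\noindent\textbf{Step 2: placing $x$ and $y$.}
Take the $c\le10q\le n/200$ ballots of Lemma \ref{lem:core}, and let $B\in[0,c]$ be the Borda score of $x$ on them.
Put $\tau=(n/2-1-B)/(n-c)$.
Then
\[
\left|\tau-\frac12\right|\le\frac{c/2+1}{n-c}\le\frac{6}{1990}<\frac1{300}.
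\]
Add $n-c$ ballots by Step 1 and Lemma \ref{lem:twins}.
On the resulting $n$ ballots, $x$ has only light ranks,
\begin{equation}\label{eq:xy}
p_x-p_y=u,\qquad \frac n2-1\le n_{xy}<\frac n2,
\end{equation}
and
\begin{equation}\label{eq:x1}
\frac n2-3\le b\cdot p_x\le\frac n2-1,\qquad d\cdot p_x\le3H+c\gamma+0.8(n-c)\gamma\le3H+0.81n\gamma .
\end{equation}

\medskip\noindent\textbf{Step 3: placing $Z$.}
Let $g(k)=\alpha+\beta b(k)-\min\{d(k),H\}$.
Then $g\ge s$, with equality at light ranks, and the range of $g$ is at most $\beta+H\le2H$.
Place $Z$ in the vacant cells by Lemma \ref{lem:fill} with this $g$.
By \eqref{eq:borda}, \eqref{eq:xy}, and \eqref{eq:x1},
\[
\sum_{z\in Z}n_{xz}=(m-1)\,b\cdot p_x-n_{xy}\le(m-2)\left(\frac n2-1\right).
\]
So every member of $Z$ beats $x$, as does $y$, and $x$ is a Condorcet loser.

\medskip\noindent\textbf{Step 4: the scores.}
We first check that $g\cdot u\le2H$.
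Any vector $w$ with $w^+\le u^+$ is positive only at light ranks, so $g\cdot w\le s\cdot w$.
If $s\cdot u=0$, this gives $g\cdot u\le0$.
Otherwise, take $k,l$ from the definition of tightness and put $w=u-e_k+e_l$.
Then $s\cdot w\le0$, and so $g\cdot u\le g(k)-g(l)\le2H$.

The average of $g\cdot p_a$ over $a\in X$ is $G=n(\alpha+\beta/2-\gamma)$.
By \eqref{eq:x1},
\[
g\cdot p_x=s\cdot p_x\ge G+0.19n\gamma-3\beta-3H\ge G+13H .
\]
Also $g\cdot p_y=g\cdot p_x-g\cdot u\ge G$.
Hence the average of $g\cdot p_z$ over $z\in Z$ is at most $G$.
By Lemma \ref{lem:fill}, each $z\in Z$ satisfies $s\cdot p_z\le g\cdot p_z\le G+6H\le s\cdot p_x-H$.
\end{proof}

Now suppose that $u$ is tight, $n_0$ supports $u$, and $n\ge10^9n_0$.
Note that $q\le n_0$.
Let $H$ be the smallest admissible number.
If $n\gamma\ge100H$, then Lemma \ref{lem:first} applies.
Since $s\cdot u\ge0$, the rule $f^s$ selects $x$ at the resulting profile, as required.

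\subsubsection{The case with $n\gamma<100H$}

We keep $n_0$, $n$, and $H$ as in the preceding paragraph.
In the present case $H>0$.
Put
\[
h=D+\beta n_0\qquad\text{and}\qquad A=\sum_{k\text{ heavy}}\min\{d(k),h\}.
\]

\noindent\textbf{Claim 1.} We have $1\le t<100m/n$, $A\ge mH/(4n_0)$, $0<\beta\le H\le\beta n_0$, and $h\le2\beta n_0$.

\begin{proof}
If $H>D+\beta$, then by minimality more than $m/200$ ranks have $d(k)\ge H$.
This gives $\gamma>H/200$, which contradicts $n\gamma<100H$.
Thus $H=D+\beta$.
From $tH\le m\gamma$ we get $t<100m/n$.

Since $n_0$ supports $u$, we have $\sum_k\min\{d(k),h\}\ge mH/(2n_0)$.
The light ranks contribute at most $m\gamma<100mH/n\le mH/(4n_0)$ to this sum.
Hence $A\ge mH/(4n_0)$, and in particular $t\ge1$.
Finally, $h\ge A/t>Hn/(400n_0)>2H$.
Since $D\le H$, it follows that $\beta n_0>H$ and $h\le2\beta n_0$.
\end{proof}

Put $\lambda=H/\beta\in[1,n_0]$, $v=\lceil10^5\lambda m/n\rceil$, and $\mu=nv/(m-1)$.
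Claim 1 gives $m/n>t/100\ge1/100$.
Therefore $m>10^7$ and
\begin{equation}\label{eq:v}
1000t\le v\le\frac{2\cdot10^5\lambda m}{n}\le\frac m{5000},\qquad 10^5\lambda\le\mu\le\frac n{4000}.
\end{equation}
Split $Z$ into a set $V$ of $v$ alternatives and the set $Z'$ of the other $m-2-v$.

\medskip\noindent\textbf{Placing $x$ and $y$.}
Since $0<20\gamma<H$, the definition of $\gamma$ shows that at most $m/20$ ranks have deficit above $20\gamma$.
Each of the intervals $[0.35,0.45]$ and $[0.55,0.65]$ contains $b(k)$ for at least $(m-1)/10-1>m/20+2$ ranks $k$.
So from each interval we can choose a pair of ranks with deficits at most $20\gamma$; these ranks are light.
Lotteries on the two pairs attain every $b$-mean in $[0.45,0.55]$.

Take the $c\le10n_0\le10^{-8}n$ ballots of Lemma \ref{lem:core}, and let $B\in[0,c]$ be the Borda score of $x$ on them.
By \eqref{eq:v}, the number $\tau=(n/2-0.02\mu-1-B)/(n-c)$ lies in $[0.45,0.55]$.
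Add $n-c$ ballots by Lemma \ref{lem:twins}, using these two pairs.
Then \eqref{eq:xy} holds, and
\begin{equation}\label{eq:x2}
\frac n2-0.02\mu-3\le b\cdot p_x\le\frac n2-0.02\mu-1,\qquad d\cdot p_x\le3H+20n\gamma\le2003H .
\end{equation}

\noindent\textbf{Placing $V$ and $Z'$.}
On the $n-c$ added ballots, $x$ and $y$ have light ranks with $b$-values in $[0.35,0.65]$.
We can therefore mark vacant cells on three disjoint groups of these ballots as follows.
\begin{itemize}
\item[(a)] On $\lfloor n/2\rfloor+1$ ballots, mark the top $v$ ranks. They have $b(k)\ge0.99$ and lie above $x$.
\item[(b)] On $\lceil0.48n\rceil$ ballots, mark $v$ ranks with $0.3\le b(k)<0.35$. They lie below $x$.
\item[(c)] On $\lceil0.01n\rceil$ ballots, mark all $t$ heavy ranks and $v-t$ other vacant ranks.
\end{itemize}
On every other ballot, mark any $v$ vacant ranks.
Place $V$ in the marked cells by Lemma \ref{lem:fill} with $g(k)=\min\{d(k),h\}$.
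Then place $Z'$ in the remaining cells by Lemma \ref{lem:fill} with $g=b$.

\medskip\noindent\textbf{Claim 2.} The alternative $x$ is a Condorcet loser.

\begin{proof}
It loses to $y$ by \eqref{eq:xy}, and to each member of $V$ by (a).
By (b), $\sum_{z\in V}n_{xz}\ge0.48nv$.
Using \eqref{eq:borda}, \eqref{eq:xy}, and \eqref{eq:x2}, we obtain
\begin{align*}
\sum_{z\in Z'}n_{xz}&\le(m-1)\left(\frac n2-1\right)-0.02nv-\left(\frac n2-1\right)-0.48nv\\
&=(m-2)\left(\frac n2-1\right)-\frac{nv}2\ \le\ |Z'|\left(\frac n2-1\right).
\end{align*}
By Lemma \ref{lem:fill}, $x$ loses to each member of $Z'$.
\end{proof}

\noindent\textbf{Claim 3.} We have $s\cdot p_x>s\cdot p_z$ for all $z\in Z$.

\begin{proof}
First let $z\in V$ and $g(k)=\min\{d(k),h\}$.
By (c), Claim 1, and \eqref{eq:v}, the average of $g\cdot p_a$ over $a\in V$ is at least
\[
\frac{0.01nA}{v}\ge0.01n\cdot\frac{m\beta\lambda}{4n_0}\cdot\frac{n}{2\cdot10^5\lambda m}=\frac{\beta n^2}{8\cdot10^7n_0}\ge12\beta n .
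\]
Hence $d\cdot p_z\ge g\cdot p_z\ge12\beta n-3h\ge6\beta n$.
By \eqref{eq:dec}, \eqref{eq:x2}, and $H\le\beta n_0$,
\[
s\cdot p_x-s\cdot p_z\ge-\beta n-2003H+6\beta n>0 .
\]

Next let $z\in Z'$.
By (a) and (b), the Borda scores in $V$ sum to at least $(0.5\cdot0.99+0.48\cdot0.3)nv\ge0.63nv$.
Since $v\ge100$, the Borda scores in $Z'$ sum to at most
\[
\frac{mn}2-0.63nv=\frac{|Z'|n}2+n-0.13nv\le\frac{|Z'|n}2-0.12nv .
\]
Their average is thus at most $n/2-0.12\mu$, and Lemma \ref{lem:fill} gives $b\cdot p_z\le n/2-0.12\mu+3$.
By \eqref{eq:dec}, \eqref{eq:v}, and \eqref{eq:x2},
\[
s\cdot p_x-s\cdot p_z\ge\beta(0.1\mu-6)-2003H\ge(10^4-6-2003)H>0 . \qedhere
\]
\end{proof}

Since also $s\cdot p_x-s\cdot p_y=s\cdot u\ge0$, the rule $f^s$ selects $x$.
This completes the proof of Proposition \ref{prop:key}. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:worst}}

\begin{lemma}\label{lem:tight}
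Let $s,s'\in\mathcal S$ with $s\ne b$.
\begin{itemize}
\item[(1)] If $\|s-s'\|\ge\varepsilon>0$, there is $u\in\mathcal U$ with $|u|\le2/\varepsilon$ and $s\cdot u>0>s'\cdot u$.
\item[(2)] If $u\in\mathcal U$ and $s\cdot u\ge0>s'\cdot u$, there is a tight $w$ with $w^+\le u^+$ and $s'\cdot w<0$, and with $s\cdot w>0$ if $s\cdot u>0$. Every $n$ that supports $u$ supports $w$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose $k$ with $|s(k)-s'(k)|\ge\varepsilon$, and let $r=\lfloor1/\varepsilon\rfloor+1\le2/\varepsilon$.
Some fraction $a/r$ lies strictly between $s(k)$ and $s'(k)$.
One of the two vectors $\pm(re_k-ae_1-(r-a)e_m)$ has the required properties.

(2) Suppose that $u$ is not tight.
Then $s\cdot u>0$, so there are $k,l$ with $u(k)>0>u(l)$ and $s(k)>s(l)$.
This forces $k<l$, and hence $s'(k)\ge s'(l)$.
Replace $u$ by $u-e_k+e_l$.
This lowers $u^+$ and does not raise $s'\cdot u$.
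It keeps $s\cdot u$ positive, because $u$ was not tight.
After finitely many steps we reach a tight vector $w$.

Let $n$ support $u$, and put $D=d\cdot u^+$ and $D'=d\cdot w^+\le D$.
Clearly $n\ge|w|$, and we may assume that $D'<D$.
With $\theta=(D'+\beta n)/(D+\beta n)\in[0,1]$, we have $\min\{d(k),D'+\beta n\}\ge\theta\min\{d(k),D+\beta n\}$ for each $k$.
Moreover,
\[
\theta\left(D+\frac\beta2\right)=D'+\beta n-\theta\beta\left(n-\frac12\right)\ge D'+\frac\beta2 .
\]
So $n$ supports $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:tight}(1), $\nu(s,s')$ is finite.
Suppose that $P\in L_n(s)\setminus L_n(s')$, and let $x$ be its Condorcet loser.
For some $y$, the vector $u=p_x-p_y$ satisfies $s\cdot u\ge0>s'\cdot u$.
Proposition \ref{prop:key}(1) gives $n\ge\nu(s,s')$.

Conversely, by Lemma \ref{lem:tight}(2), $\nu(s,s')$ supports a tight $w$ with $s'\cdot w<0$.
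For $n\ge10^9\nu(s,s')$, Proposition \ref{prop:key}(2) gives a profile in $L_n(s)$ at which $y$ has a higher $s'$-score than the Condorcet loser $x$.
A profile has at most one Condorcet loser, so this profile is not in $L_n(s')$.

The statements about $\nu(s)$ follow from Proposition \ref{prop:key}(1) with $y=x$ and Proposition \ref{prop:key}(2) with $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:worst}]
We first note that every $s\ne b$ satisfies
\begin{equation}\label{eq:size}
\beta\le2\qquad\text{and}\qquad\|s-b\|\le\|d\|\le2 .
\end{equation}
Indeed, $\alpha=d(m)\ge0$ and $\alpha+\beta/2=\hat s((m+1)/2)\le1$, so $\beta$ and $\|d\|$ are at most $\alpha+\beta\le2$.
The vector $s-b+d$ is affine in $k$, with values $d(1)$ and $d(m)$ at the two ends.
Its entries, like those of $d$, thus lie in $[0,\|d\|]$.
Hence $\|s-b\|\le\|d\|$.

(1) Lemma \ref{lem:tight} gives a tight $u$ with $1\le|u|\le2/\varepsilon$ and $s\cdot u>0>s'\cdot u$.
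Let $H=4\|d\|/\varepsilon$.
By \eqref{eq:size}, $d\cdot u^++\beta\le2\|d\|/\varepsilon+2\le H$.
No rank is heavy, so $H$ is admissible and $\gamma\ge\|d\|/m$.
For $n\ge2000m/\varepsilon$, we have $n\ge2000|u|$ and $n\gamma\ge100H$.
Since $H>0$ and $s\cdot u>0>s'\cdot u$, the profile of Lemma \ref{lem:first} has $f^s(P)=\{x\}$ and $x\notin f^{s'}(P)$.

(2) We have $\|s-s'\|=\varepsilon$.
Both vectors are at distance at least $1/4$ from $b$, as one sees at rank $2$ if $m=3$ and at rank $m-2$ if $m\ge4$.
Suppose that $f^s$ selects $x$ at an $n$-voter profile and $f^{s'}$ does not.
Then some $u=p_x-p_y$ has $s'\cdot u\le-1$, since $s'\cdot u$ is an integer.
From $0\le s\cdot u=s'\cdot u+\varepsilon u(m-1)$, we get $p_x(m-1)\ge1/\varepsilon$.
So the $s$-score of $x$ is at most $n-(1-\varepsilon)/\varepsilon$.
It is also at least the average score, which exceeds $n-2n/m$.
Hence $n>m(1-\varepsilon)/(2\varepsilon)\ge3m/(8\varepsilon)$, which proves the inclusion.

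Finally, let $n\ge2000m$.
Apply Lemma \ref{lem:first} with $H=4$, once to $s$ with $u=0$ and once to $s'$ with $u=e_m-e_{m-1}$.
In both cases $u$ is tight, and \eqref{eq:size} shows that $H$ is admissible and $\gamma\ge1/(4m)$.
The first profile belongs to $L_n(s)$.
The second belongs to $L_n(s')\setminus L_n(s)$, because $s\cdot(e_m-e_{m-1})<0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:sets}, Corollary \ref{cor:all}, and Theorem \ref{thm:young}}

\begin{lemma}\label{lem:realize}
Fix $x\in X$ and a positive integer $R$.
For each $y\ne x$, let $u_y\in\mathcal U$ satisfy $\|u_y\|\le R$, and suppose that $\sum_{y\ne x}b\cdot u_y<0$.
There is a profile with at most $8m^5R$ voters at which $x$ is a Condorcet loser and $p_x-p_y=2m(m-1)u_y$ for all $y\ne x$.
\end{lemma}

\begin{proof}
Consider the matrix with rows $Q_x=2mR(1,\dots,1)+\sum_{y\ne x}u_y$ and $Q_y=Q_x-mu_y$ for $y\neq x$.
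Its entries are nonnegative integers, and each row and column sums to $n_1=2m^2R$.
By K\H{o}nig's theorem it is a sum of $n_1$ permutation matrices.
So some $n_1$-voter profile has $p_a=Q_a$ for all $a$.
Let $M_y=n_{xy}-n_{yx}$ at this profile.
By \eqref{eq:borda},
\[
M:=\sum_{y\ne x}M_y=2(m-1)\sum_{y\ne x}b\cdot u_y<0 .
\]
Take $2(m-1)$ copies of the profile.
The margins of $x$ are now even, and their mean is the even number $2M$.

We equalize these margins.
In the $m$ cyclic shifts of a ballot that begins with $x$, the margin of $x$ over the alternative $r$ places behind it is $m-2r$.
For distinct $y,z\ne x$, take the cyclic shifts of $(x,y,z,\dots)$ and the reversals of the cyclic shifts of $(x,z,y,\dots)$, where the dots stand for the same order.
This block of $2m$ ballots puts each alternative at each rank twice.
It raises the margin of $x$ over $y$ by $2$, lowers its margin over $z$ by $2$, and preserves its other margins.
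Each margin starts within $4(m-1)n_1$ of $2M$, so at most $2(m-1)^2n_1$ blocks make all of them equal to $2M<0$.
The number of voters is at most $2(m-1)n_1+4m(m-1)^2n_1\le4m^3n_1=8m^5R$.
\end{proof}

Since $s(1)=1$ and $s(m)=0$, every affine function on $\mathcal S$ with integer coefficients can be written as $s\mapsto s\cdot u$ with $u\in\mathcal U$.
The constant term is absorbed in $u(1)$, and $u(m)$ is chosen to make the sum zero.

\begin{proof}[Proof of Theorem \ref{thm:sets}]
By \eqref{eq:borda}, $b\notin W(P)$.
If $P$ has a Condorcet loser $x$, then $W(P)$ is defined by the $m-1$ inequalities $s\cdot(p_x-p_y)\ge0$.
Otherwise it is empty, and is defined by $s(1)\le0$.

Conversely, by clearing denominators and adding trivial inequalities, write $W=\{s\in\mathcal S:s\cdot u_y\ge0\text{ for all }y\ne x\}$ with $u_y\in\mathcal U$.
Since $b\notin W$, some $u_y$ has $b\cdot u_y<0$.
Multiplying this vector by a large integer preserves $W$ and makes $\sum_y b\cdot u_y$ negative.
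The profile of Lemma \ref{lem:realize} has $W(P)=W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
(1) Let $r=\lceil m/\varepsilon\rceil$.
For $s'\in\mathcal S$, define
\[
\ell_k(s')=rs'(k)-\lceil rs(k)\rceil+1\quad(2\le k\le m-1),\qquad
\ell_1(s')=m-1-\sum_{k=2}^{m-1}\ell_k(s').
\]
We have $\ell_k(s)\in(0,1]$ for $k\ge2$, and so $\ell_1(s)\ge1$.
If all $m-1$ functions are nonnegative at $s'$, they all lie in $[0,m-1]$ there, and hence $\|s-s'\|\le(m-1)/r<\varepsilon$.

In particular, one of the functions is negative at $b$, and its value there is at most $-1/(m-1)$.
Multiply it by $m^2$.
The sum of the functions at $b$ is then at most $(m-1)-(m^2-1)/(m-1)=-2$.
The corresponding vectors in $\mathcal U$ have norm at most $m^3(r+1)\le2m^4/\varepsilon$.
Lemma \ref{lem:realize} gives the required profile.

(2) If $s$ is rational, apply Theorem \ref{thm:sets} to the $m-1$ inequalities $s'(k)\ge s(k)$ for $2\le k\le m-1$ and $\sum_k s'(k)\le\sum_k s(k)$.
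Their only solution in $\mathcal S$ is $s$.
Conversely, $W(P)$ is a polytope defined by rational inequalities, so its vertices are rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:young}]
If $f$ refines $f'$ or the Borda rule, the inclusion is immediate.

For the converse, we use the theorem of \citet{Young}: for every anonymous, neutral, and consistent rule $f$, there are $s^1,\dots,s^r\in\mathbb R^m$ such that $f$ selects the alternatives $a$ that lexicographically maximize $(s^1\cdot p_a,\dots,s^r\cdot p_a)$.
Let $K_f$ be the set of $u\in\mathcal U$ for which $(s^1\cdot u,\dots,s^r\cdot u)$ is lexicographically nonnegative.
Then $x\in f(P)$ if and only if $p_x-p_y\in K_f$ for all $y$.
Multiplying a vector by a positive integer does not affect its membership in $K_f$.
Define $K_{f'}$ in the same way.

Suppose that $f$ refines neither $f'$ nor the Borda rule.
Then there are $u\in K_f\setminus K_{f'}$ and $w\in K_f$ with $b\cdot w<0$.
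Fix $x$, set $u_y=u$ for one $y\ne x$, and let the other $m-2\ge1$ vectors be a large multiple of $w$.
By Lemma \ref{lem:realize}, there is a profile at which $x$ is a Condorcet loser, $x\in f(P)$, and $x\notin f'(P)$.
Hence $L(f)\not\subseteq L(f')$.
\end{proof}

\end{document}
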